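\documentclass[reqno]{amsart}
\usepackage{amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bq}{{\bf q}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bb}{{\bf b}}
\newcommand{\Mo}{{\mathcal M}_0}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\begin{document}

\title[Global solutions of a reduced k-constrained modified KP hierarchy]
{A sharp threshold for global solutions of an additional reduction
of the k-constrained modified KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35A01, 35B44, 37K10, 37K35}

\begin{abstract}
We study the Cauchy problem for the multicomponent Korteweg-de Vries
system that Chvartatskyi and Sydorenko obtained by reducing the
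k-constrained modified KP hierarchy. Its Lax operator determines a
conserved number $\delta$. All Schwartz data with $\delta>0$, of any
size, give global solutions that are bounded with all derivatives.
The threshold is sharp: there is an unbounded solution with
$\delta=0$, and every negative value of $\delta$ is taken by a
solution that blows up in finite time. We also give a matrix
inequality under which a binary Darboux transformation of any
solution with $\delta>0$ has no singularities.
\end{abstract}
\maketitle

\section{Introduction}

Symmetry constraints of the Kadomtsev-Petviashvili (KP) hierarchy and
of its modification produce many integrable systems in one space
dimension. The k-constrained modified KP (k-cmKP) hierarchy
\cite{KSO} includes the vector Chen-Lee-Liu equation and its higher
flows. Chvartatskyi and Sydorenko \cite{CS} found additional
reductions of this hierarchy and a dressing method for them, based on
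binary Darboux transformations (BDT). Their principal example couples
the Korteweg-de Vries (KdV) equation to a real vector field through a
skew-symmetric matrix. They constructed explicit solutions for a
two-component vector, starting from a constant seed.

Without the KdV field this system is the coupled derivative modified
KdV equation. It arises from the BKP hierarchy \cite{LW}, has
Pfaffian multi-soliton solutions for any number of components
\cite{IH}, and is a reduction of a matrix hierarchy \cite{Ts}.
Transformations that respect the BKP symmetry are described in
\cite{Ni}. Generalized Wronskian solutions of the k-cmKP hierarchy
were recently obtained in \cite{ZCG}.

These works construct particular solutions, which may be singular.
Local solvability of the Cauchy problem follows from the methods of
\cite{KPV,Ka}. We know of no result on global solvability for a
general class of data, with or without the KdV field. The difficulty
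is that the system and the usual conserved densities
$\operatorname{res}L^n$ are invariant under the noncompact symplectic
group, so these densities control no norm of the vector field.

The purpose of this paper is to pass from particular solutions to
general initial data. We attach a conserved number $\delta$ to the
Lax operator and prove that all data with $\delta>0$ give global,
uniformly bounded solutions (Theorem \ref{T2}). No weaker lower bound
on $\delta$ has this property, and every negative value admits
blow-up (Corollary \ref{C3}). The same method gives a condition under
which the dressing of \cite{CS} is regular on the whole plane
(Theorem \ref{T3}).

The main tool is a factorization of the Lax operator. For KdV it is
the Miura map, whose range consists of the potentials of nonnegative
Schr\"odinger operators \cite{KPST}. Completing a square by a matrix
Riccati equation is a classical device \cite{Re}. Without the KdV
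field, our condition is a version of Krein's central stability zone
for canonical systems \cite{YS}.

Section 2 recalls the reduced hierarchy and the local theory. Section
3 introduces $\delta$. Section 4 contains the factorization, the
global existence theorem, the regular BDT and the solutions that show
sharpness. Open questions are collected in Section 5.

\section{Symmetry constraints of the modified KP hierarchy}

Let $D=\partial/\partial x$. As in \cite{CS}, $B\{f\}$ is the result
of applying an operator $B$ to a function $f$. The k-cmKP hierarchy
is $[L_k,M_n]=0$, where
\[
L_k=B_k-\bq\Mo D^{-1}{\bf r}^{\top}D,\quad
M_n=\alpha_n\partial_{t_n}-B_n,\quad
B_n=D^n+\sum_{i=1}^{n-1}u_iD^i,
\]
and $\bq$, ${\bf r}$ are rows of length $m$. The additional reduction
of \cite{CS} adds $v+\beta D^{-1}u$ to $L_k$. We consider its real
form with $k=1$, $n=3$, $v=0$, ${\bf r}=\bq$ and
\[
\Mo=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad m\ \mbox{even}.
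\]
A linear change of $\bq$ brings any nondegenerate skew-symmetric
matrix to this form. Rescaling $t=t_3$ and $u$, we take
$\alpha_3=\beta=1$. Then
\[
L_1=D-\bq\Mo D^{-1}\bq^{\top}D+D^{-1}u,\qquad
M_3=\partial_t-D^3-3wD,
\]
and the nonlinear system is
\begin{equation}\label{sys}
\bq_t=\bq_{xxx}+3w\bq_x,\quad u_t=u_{xxx}+3(wu)_x,\quad
w=u-\bq_x\Mo\bq^{\top}.
\end{equation}
For $\bq=0$ it is KdV. For $u=0$, which covers the case $\beta=0$, it
is the equation of \cite{LW,IH}. We put $\ba=\bq_x$ and note that
\begin{equation}\label{DL}
DL_1=D^2+w+\ba\Mo D^{-1}\ba^{\top}.
\end{equation}

Let $\hat M_3=\partial_t-D^3-3Dw$, so that $DM_3=\hat M_3D$. System
(\ref{sys}) gives $M_3\{\bq\}=0$, $\hat M_3\{\ba\}=0$ and
$\hat M_3\{u\}=0$. We shall use the product rules
\begin{equation}\label{leib}
\begin{aligned}
M_3\{gf\}&=M_3\{g\}f+gM_3\{f\}-3(g_xf_x)_x,\\
\hat M_3\{gf\}&=\hat M_3\{g\}f+gM_3\{f\}-3(g_xf_x)_x.
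\end{aligned}
\end{equation}
Suppose that $\hat M_3\{g\}=M_3\{f\}=0$, and that products of $g$ or
its derivatives with $f$ or its derivatives decay rapidly at
$-\infty$. Integration of the second rule gives
\begin{equation}\label{pot}
M_3\Big\{\int_{-\infty}^xgf\Big\}=-3g_xf_x.
\end{equation}
If these products also decay rapidly at $+\infty$, then $\int_\R gf$
is independent of $t$.

All functions below are real. Let $\Sc$ be the Schwartz space on
$\R$, and let $\Sc_1$ consist of the functions with derivative in
$\Sc$. Unless stated otherwise, a solution of (\ref{sys}) is a smooth
curve $t\mapsto(\bq,u)\in\Sc_1^m\times\Sc$. Thus $\bq$ may have
different limits at $\pm\infty$. These limits do not depend on $t$.
The following local result is standard, and we include the estimates
because (\ref{sys}) is a system.

\begin{proposition}\label{P1}
\begin{enumerate}
\item Every datum in $\Sc_1^m\times\Sc$ determines a unique maximal
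solution of (\ref{sys}). Its time of existence, in both directions,
is bounded below in terms of the initial value of
$\|\bq\|_\infty+\|\ba\|_{H^3}+\|u\|_{H^3}$.
\item On the interval of existence, $M_3\{f\}=0$ has a unique
$\Sc_1$-valued solution with any prescribed value in $\Sc_1$ at any
given time.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U(t)=e^{tD^3}$ and $|t|\le\tau\le1$. By \cite{KPV},
\[
\|DU(t)g\|_{L^\infty_xL^2_t}\le c\|g\|_2,\qquad
\|U(t)g\|_{L^2_xL^\infty_t}\le c\|g\|_{H^1}.
\]
Also $\|U(t)\bq_0-\bq_0\|_{H^1}\le|t|\,\|\ba_0\|_{H^3}$. For
$X=(\ba,u)$ and an integer $s\ge3$ put
\[
N_s=\|\bq\|_{L^\infty_{x,t}}+\|X\|_{L^\infty_tH^s}
+\|X\|_{L^2_xL^\infty_t}+\|D^{s+1}X\|_{L^\infty_xL^2_t}.
\]
By Minkowski's inequality, the right-hand side of Duhamel's formula
for (\ref{sys}) has $N_s$-norm at most
\[
c\big(\|\bq_0\|_\infty+\|X_0\|_{H^s}\big)
+c\tau^{1/2}\|wX\|_{L^2_tH^{s+1}}.
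\]
The components of $wX$ are linear combinations of $X_iX_j$ and
$q_kX_iX_j$. A term in which $s+1$ derivatives fall on one factor
$X_j$ has $L^2_{x,t}$-norm at most
$(1+\|\bq\|_\infty)\|X\|_{L^2_xL^\infty_t}
\|D^{s+1}X\|_{L^\infty_xL^2_t}$. The Gagliardo-Nirenberg inequalities
bound the other terms by
$C_s(\|\bq\|_\infty,\|X\|_{W^{1,\infty}})\|X\|_{H^s}$. Hence
$\|wX\|_{L^2_tH^{s+1}}\le C_s(N_3)N_s$. Differences are estimated in
the same way for $s=3$, and contraction gives existence and
uniqueness. The estimate is linear in $N_s$. Applied on subintervals
whose length depends only on $s$ and $N_3$, it shows that $X$ stays
in every $H^s$.

The same argument solves the linear equation $\hat M_3\{g\}=0$ in
every $H^s$. To prove decay we use weighted energies as in \cite{Ka}.
For $j\ge1$ and
$\rho=\langle x\rangle^j\langle\varepsilon x\rangle^{-j}$,
integration by parts gives
\[
\Big|\frac d{dt}\sum_{i\le s}\int\rho\,(D^ig)^2\Big|\le
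C\sum_{i\le s}\int\rho\,(D^ig)^2
+C\sum_{i\le s+1}\int\langle x\rangle^{j-1}(D^ig)^2,
\]
uniformly in $0<\varepsilon\le1$. Induction on $j$ shows that
Schwartz data stay in $\Sc$. This applies to $\ba$ and $u$. For item
(2), solve for $g=f_x$ and put $f=f_0(-\infty)+\int_{-\infty}^xg$.
\end{proof}

\section{A conserved quadratic form for the additional reduction}

Let $\mathcal D$ be the space of bounded, locally absolutely
continuous functions $f$ with $f_x\in L^2$. For $f\in\mathcal D$
introduce the columns
\[
Y_f(x)=\int_{-\infty}^x\ba^{\top}f,\qquad \ell_f=Y_f(+\infty),\qquad
y_f=Y_f-\tfrac12\ell_f,
\]
the quadratic form
\begin{equation}\label{Q}
\Q[f]=\int_\R\big(f_x^2-wf^2-f\,\ba\Mo Y_f\big)\,dx,
\end{equation}
and the number
\begin{equation}\label{delta}
\delta=\sup\{d\in\R:\ \Q[f]\ge d\,|\ell_f|^2\ \mbox{for all }
f\in\mathcal D\}\in[-\infty,+\infty].
\end{equation}
Cutting off and mollifying, we can approximate any $f\in\mathcal D$
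boundedly and pointwise by functions in $C_c^\infty$ whose
derivatives converge to $f_x$ in $L^2$. Both $\Q$ and $\ell$ pass to
this limit. So $\mathcal D$ can be replaced in (\ref{delta}) by
$\Sc_1$ or by $C_c^\infty$.

We fix the integration constants in (\ref{DL}) by defining
$L:\Sc_1\to\Sc_1$ as
\begin{equation}\label{L}
Lf=\int_{-\infty}^x\big(f_{xx}+wf+\ba\Mo y_f\big).
\end{equation}
Since $\ell_f^{\top}\Mo\ell_f=0$, we have $\Q[f]=-\int f\,(Lf)_x$.

\begin{proposition}\label{P2}
Let $(\bq,u)$ solve (\ref{sys}), and let $f$ be an $\Sc_1$-valued
solution of $M_3\{f\}=0$. Then $M_3\{Lf\}=0$, and $\ell_f$ and
$\Q[f]$ do not depend on $t$. The number $\delta$ is conserved.
\end{proposition}

\begin{proof}
The vector $\ell_f$ is constant because $\hat M_3\{\ba\}=0$, and
(\ref{pot}) gives $M_3\{y_f\}=-3\ba_x^{\top}f_x$. By (\ref{leib}),
$\hat M_3\{w\}=3(\ba_x\Mo\ba^{\top})_x=3\ba_{xx}\Mo\ba^{\top}$.
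Differentiating $M_3\{f\}=0$ twice and using (\ref{leib}) again, we
find
\begin{align*}
\hat M_3\{f_{xx}\}&=3(w_xf_x)_x,\\
\hat M_3\{wf\}&=3\ba_{xx}\Mo\ba^{\top}f-3(w_xf_x)_x,\\
\hat M_3\{\ba\Mo y_f\}&=-3\ba\Mo\ba_x^{\top}f_x
-3(\ba_x\Mo\ba^{\top}f)_x=-3\ba_{xx}\Mo\ba^{\top}f.
\end{align*}
The sum is $\hat M_3\{(Lf)_x\}=0$. Hence $M_3\{Lf\}=0$, and
$\int f(Lf)_x$ is constant. By Proposition \ref{P1}, the linear flow
between any two times is a bijection of $\Sc_1$. It preserves $\Q$
and $\ell$, so it preserves $\delta$.
\end{proof}

Here is a simple sufficient condition for $\delta>0$.

\begin{proposition}\label{P3}
If $0\ne\bq\in\Sc^m$, $u\le0$ and $\|\bq\|_2^2<\pi$, then
$\delta\ge\|\bq\|_2^{-2}-\pi^{-1}$.
\end{proposition}

\begin{proof}
For $f\in C_c^\infty$ put $\gamma=\int_{-\infty}^x\bq^{\top}f_x$.
Then $Y_f=\bq^{\top}f-\gamma$, and integration by parts gives
\begin{equation}\label{Qg}
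\Q[f]=\int\big(f_x^2-uf^2-\gamma_x^{\top}\Mo\gamma\big),\qquad
\ell_f=-\gamma(+\infty).
\end{equation}
The curve $\gamma$ has length $l$, where
$|\ell_f|\le l\le\|\bq\|_2\|f_x\|_2$. Parametrize
$z=\gamma-\frac12\gamma(+\infty)$ by arc length. Since $z(l)=-z(0)$,
its Fourier series gives $\|z\|_2\le(l/\pi)\|z'\|_2$. Therefore
\[
\Big|\int\gamma_x^{\top}\Mo\gamma\Big|
=\Big|\int_0^l(z')^{\top}\Mo z\Big|\le\frac{l^2}{\pi},
\]
and $\Q[f]\ge(\|\bq\|_2^{-2}-\pi^{-1})\,l^2$.
\end{proof}

\section{Dressing methods and global solutions}

The dressing method of \cite{CS} rests on the operators
\begin{equation}\label{W}
W=I-\varphi\Delta^{-1}D^{-1}\psi^{\top},\quad
W^{-1}=I+\varphi D^{-1}\Delta^{-1}\psi^{\top},\quad
\Delta_x=\psi^{\top}\varphi.
\end{equation}
We first show that $\delta>0$ is the exact condition for $\Q$ to
factor through an operator of a similar kind. The time is fixed for
now. Consider the Riccati system
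\begin{equation}\label{ric}
r_x=r^2-2\sigma\ba^{\top}+w,\quad
\sigma_x=r\sigma+\ba\big(Z+\tfrac12\Mo\big),\quad
Z_x=-\sigma^{\top}\sigma
\end{equation}
for a scalar $r$, a row $\sigma$ and a symmetric $m\times m$ matrix
$Z$.

\begin{theorem}\label{T1}
We have $\delta>0$ if and only if (\ref{ric}) has a solution on $\R$
with $r,\sigma\in L^2(\R)$ and $r,\sigma,Z=O(x^{-2})$ as
$x\to+\infty$. In this case, for all $f\in\mathcal D$,
\begin{equation}\label{fact}
\Q[f]=\|Tf\|_2^2,\qquad Tf:=f_x+rf+\sigma Y_f.
\end{equation}
The matrix $\Gamma=\int_\R\sigma^{\top}\sigma$ satisfies
\begin{equation}\label{Gam}
\eta^{\top}\Gamma\eta=\sup_{f\in\mathcal D}
\big(\ell_f^{\top}\Mo\eta-\Q[f]\big)\quad(\eta\in\R^m),\qquad
\delta=\frac1{4\|\Gamma\|}.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_x=\ba^{\top}f$, and put $h=f_x+rf+\sigma Y$ and
$V=rf^2+2f\sigma Y-Y^{\top}ZY$. Wherever (\ref{ric}) holds,
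differentiation gives
\begin{equation}\label{sq}
f_x^2-wf^2-f\,\ba\Mo Y=h^2-V_x.
\end{equation}

Suppose that $\delta>0$, and fix a finite $d\in(0,\delta]$. Write
(\ref{ric}) as integral equations from $+\infty$. For large $x_1$
they define a contraction of the ball
$\sup_{x\ge x_1}x^2(|r|+|\sigma|+\|Z\|)\le1$. Continue the fixed
point to a maximal interval $(x_*,\infty)$, and let $x_0>x_*$. The
linear system $h=0$, $Y_x=\ba^{\top}f$ has integrable coefficients on
$[x_0,\infty)$. Its solutions there are bounded and have
$f_x\in L^2$.

Take the solution with $f(x_0)=0$, $Y(x_0)=\eta$, and extend $f$ by
zero to the left. Then $Y=Y_f+\eta$, and integration of (\ref{sq})
over $[x_0,\infty)$ gives
\begin{equation}\label{Zb}
\eta^{\top}Z(x_0)\eta=\ell_f^{\top}\Mo\eta-\Q[f]
\le|\ell_f||\eta|-d|\ell_f|^2\le\frac{|\eta|^2}{4d}.
\end{equation}
Since $Z(x_0)=\int_{x_0}^\infty\sigma^{\top}\sigma$, the matrix $Z$
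is bounded and $\sigma\in L^2(x_*,\infty)$.

Next let $f^*=1$ on $(-\infty,x_0]$, and continue $(f^*,Y_{f^*})$ to
the right with $h=0$. The functions $1$ and $f^*$ give the same value
of $V(x_0)$. By (\ref{sq}),
\[
\int_{x_0}^\infty(r+\sigma Y_1)^2=\Q[1]-\Q[f^*]\le\Q[1].
\]
As $Y_1$ is bounded, $r\in L^2(x_*,\infty)$. All right-hand sides in
(\ref{ric}) are now integrable on $(x_*,\infty)$. The solution
therefore has a finite limit at $x_*$, which forces $x_*=-\infty$.

Conversely, let a solution with the stated properties be given.
Integration of (\ref{sq}) proves (\ref{fact}) for $f\in C_c^\infty$.
Approximation extends it to $\mathcal D$, because $r,\sigma\in L^2$.
Put
\[
G=\sigma^{\top}f-\big(Z-\tfrac12\Mo\big)Y_f-\tfrac12\Mo\ell_f.
\]
From (\ref{ric}) we obtain
\begin{equation}\label{G}
G_x=\sigma^{\top}Tf,\qquad G(+\infty)=0.
\end{equation}
The functions $r,\sigma$ are in $L^2$ and have integrable
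derivatives, so they vanish at $-\infty$. Hence
$\frac12\Mo\ell_f=\int\sigma^{\top}Tf$, and
\[
\ell_f^{\top}\Mo\eta=-2\int(\sigma\eta)\,Tf
\le\Q[f]+\eta^{\top}\Gamma\eta.
\]
Optimizing in $\eta$ gives $\delta\ge1/(4\|\Gamma\|)>0$. The first
equality in (\ref{Zb}) uses only (\ref{sq}). Letting
$x_0\to-\infty$ in (\ref{Zb}) now proves both equalities in
(\ref{Gam}).
\end{proof}

The matrix $Z+\frac12\Mo$ is invertible whenever $Z\ge0$. Indeed, a
vector $\eta$ in its kernel satisfies $\eta^{\top}Z\eta=0$, hence
$Z\eta=0$, hence $\eta=0$. So (\ref{ric}) can be solved for the
potentials:
\begin{equation}\label{miura}
\ba=(\sigma_x-r\sigma)
\Big(\tfrac12\Mo+\int_x^\infty\sigma^{\top}\sigma\Big)^{-1},\qquad
w=r_x-r^2+2\sigma\ba^{\top}.
\end{equation}
We come to the main result.

\begin{theorem}\label{T2}
Let $m$ be any even number, and let the datum
$(\bq_0,u_0)\in\Sc_1^m\times\Sc$ have $\delta>0$. Then the solution
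of (\ref{sys}) exists for all $t\in\R$, the matrix $\Gamma$ is
conserved, and for every $s\ge0$
\begin{equation}\label{bound}
\sup_{t\in\R}\big(\|\bq(t)\|_\infty+\|\bq_x(t)\|_{H^s}
+\|u(t)\|_{H^s}\big)<\infty.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{P1}, it suffices to prove (\ref{bound}) on the
maximal interval of existence. By Proposition \ref{P2}, Theorem
\ref{T1} applies at every time. The supremum in (\ref{Gam}) may be
taken over $\Sc_1$, so $\Gamma$ is constant. The constants implied by
$\lesssim$ below do not depend on $t$.

Put $\bp=\bq-\bq(-\infty)=Y_1^{\top}$, and let $\mathcal F$ consist
of the functions $L^j1$ and $L^jp_i$, where $j\ge0$ and
$1\le i\le m$. They all solve $M_3\{f\}=0$. By Proposition \ref{P2}
and (\ref{fact}),
\begin{equation}\label{cons}
\|\sigma\|_2\ \mbox{ and }\ \|Tf\|_2\ \ (f\in\mathcal F)\quad
\mbox{do not depend on }t.
\end{equation}
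We use the auxiliary norm
\[
\|f\|_*=\inf_{f=f_1+f_2}
\big(\|f_1\|_2+\|f_2\|_\infty+\|f_{2,x}\|_1\big).
\]
Comparing $f(x)$ with its mean over an interval of length
$\varepsilon^2\le1$ gives
\begin{equation}\label{int}
\|f\|_\infty\le\varepsilon\|f_x\|_2+\varepsilon^{-1}\|f\|_*.
\end{equation}

\emph{Step 1: the norm $\|\bp\|_*$.} The matrix
$N=(Z+\frac12\Mo)^{-1}$ is uniformly bounded, since $Z$ stays in the
compact set $0\le Z\le\Gamma$. Put $\bs=\sigma N$ and $\bb=\bp-\bs$.
Then $\|\bs\|_2\lesssim1$. From (\ref{ric}) we get
$N_x=N\sigma^{\top}\sigma N$ and
$\bs_x=\ba+(r+\sigma\bs^{\top})\bs$. Since $T1=r+\sigma\bp^{\top}$,
it follows that
\begin{equation}\label{b}
\bb_x=(\sigma\bb^{\top}-T1)\,\bs,\qquad \bb(-\infty)=0.
\end{equation}
This equation is linear in $\bb$, and by (\ref{cons}) its coefficient
and source are bounded in $L^1$. Gronwall's inequality gives
$\|\bb\|_\infty+\|\bb_x\|_1\lesssim1$. Thus $\|\bp\|_*\lesssim1$.

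\emph{Step 2: the norm $\|\ba\|_2$.} Apply $T$ to the components of
$\bp$, substitute $r=T1-\sigma\bp^{\top}$, and integrate by parts:
\[
\ba=T\bp-(T1)\,\bp+\sigma\int_{-\infty}^x\bp^{\top}\ba.
\]
Split $\bp^{\top}=\bs^{\top}+\bb^{\top}$ in the integral. By Step 1,
\[
\Big\|\int_{-\infty}^x\bb^{\top}\ba\Big\|_\infty
=\Big\|\bb^{\top}\bp-\int_{-\infty}^x\bb_x^{\top}\bp\Big\|_\infty
\lesssim\|\bp\|_\infty.
\]
Hence $\ba={\bf e}+\sigma R$, where
$R=\int_{-\infty}^x\bs^{\top}\ba$ and
$\|{\bf e}\|_2\lesssim1+\|\bp\|_\infty$. Gronwall's inequality for
$R_x=\bs^{\top}{\bf e}+\bs^{\top}\sigma R$ gives
$\|R\|_\infty\lesssim\|{\bf e}\|_2$. Therefore
$\|\ba\|_2\lesssim1+\|\bp\|_\infty$. Using (\ref{int}) with a small
$\varepsilon$, and then $r=T1-\sigma\bp^{\top}$, we obtain
\begin{equation}\label{base}
\|\ba\|_2+\|\bp\|_\infty+\|r\|_2\lesssim1.
\end{equation}

\emph{Step 3: two estimates for $f\in\Sc_1$.} If $f=f_1+f_2$, then
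\[
Y_f=\int_{-\infty}^x\ba^{\top}f_1+\bp^{\top}f_2
-\int_{-\infty}^x\bp^{\top}f_{2,x},
\]
so $\|Y_f\|_\infty\lesssim\|f\|_*$. From $f_x=Tf-rf-\sigma Y_f$,
(\ref{base}) and (\ref{int}) we deduce
\begin{equation}\label{e1}
\|f_x\|_2+\|f\|_\infty+\|y_f\|_\infty\lesssim\|Tf\|_2+\|f\|_*.
\end{equation}
Now put $h=Tf$. By (\ref{ric}),
\[
h_x-rh=f_{xx}+wf-\ba\sigma^{\top}f+\ba\big(Z+\tfrac12\Mo\big)Y_f,
\]
which means that $(Lf)_x=h_x-rh+\ba G$. We integrate this from
$-\infty$, using (\ref{G}):
\[
Lf=(h+\bs G)+\Big(\bb G-\int_{-\infty}^x(T1)\,h\Big).
\]
Here $\|G\|_\infty+\|G_x\|_1\lesssim\|h\|_2$. Taking the two brackets
as $f_1$ and $f_2$ gives
\begin{equation}\label{e2}
\|Lf\|_*\lesssim\|Tf\|_2.
\end{equation}

\emph{Step 4: higher derivatives.} By Step 1, (\ref{cons}) and
(\ref{e2}), each $f\in\mathcal F$ has bounded norm $\|f\|_*$. By
(\ref{e1}), $f$ and $y_f$ are bounded in $L^\infty$, and $f_x$ is
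bounded in $L^2$.

Suppose that, for some integer $s\ge0$, the derivative of each
$f\in\mathcal F$ is bounded in $H^s$. This includes $\ba$. The
inequality
$\|gf\|_{H^s}\le C_s\|g\|_{H^s}(\|f\|_\infty+\|f_x\|_{H^s})$ then
bounds in $H^s$, successively,
\[
(y_f)_x=\ba^{\top}f,\qquad w=(L1)_x-\ba\Mo y_1,\qquad
f_{xx}=(Lf)_x-wf-\ba\Mo y_f.
\]
So the assumption holds for $s+1$. Thus $\ba$, $w$ and
$u=w+\ba\Mo\bq^{\top}$ are bounded in every $H^s$.
\end{proof}

Theorems \ref{T1} and \ref{T2} and Proposition \ref{P3} give two
explicit classes of data.

\begin{corollary}\label{C1}
The solution of (\ref{sys}) is global and satisfies (\ref{bound}) in
each of the following cases:
\begin{enumerate}
\item the initial $\ba$ and $w$ are given by (\ref{miura}) with
arbitrary $r\in\Sc$ and $\sigma\in\Sc^m$;
\item $\bq_0\in\Sc^m$, $\|\bq_0\|_2^2<\pi$, and $u_0\in\Sc$ is
nonpositive.
\end{enumerate}
\end{corollary}

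\begin{remark}
Let $u=0$, $\bq\in\Sc^m$ and $\delta>0$. Then $\Q[1]=-\int u=0$, so
$T1=0$, and (\ref{b}) gives $\bb=0$. Hence
$\bq=\sigma(Z+\frac12\Mo)^{-1}$, and $\|\bq(t)\|_2$ is bounded as
well. In this case $T=W^{-1}D$, where $W$ is the BDT (\ref{W}) with
$\varphi=\psi=\sigma$ and $\Delta=\frac12\Mo-Z$.
\end{remark}

\subsection{Binary Darboux transformations without singularities}

Let $(\bq,u)$ be a solution with $\delta>0$ and $\bq(-\infty)=0$. Let
$K$ be even. Choose constant real matrices $\Lambda$ and $C=-C^{\top}$
of size $K\times K$, and $B$ of size $m\times K$. Let $\varphi$ be a
smooth row of length $K$ on $\R^2$ that decays rapidly with all
derivatives as $x\to-\infty$, locally uniformly in $t$. Assume that
\begin{equation}\label{lin}
\begin{gathered}
M_3\{\varphi\}=0,\qquad \varphi_x+\bq\Mo y+z=\varphi\Lambda,\\
y:=B+\int_{-\infty}^x\ba^{\top}\varphi,\qquad
z:=\int_{-\infty}^xu\varphi.
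\end{gathered}
\end{equation}
The second equation is $L_1\{\varphi\}=\varphi\Lambda$ with
integration constant $B$. Put
\[
\Delta=-C+\int_{-\infty}^x\varphi^{\top}\varphi_x,\quad
\Phi=\varphi\Delta^{-1},\quad
\mathcal M=C\Lambda+\Lambda^{\top}C+B^{\top}\Mo B.
\]
For $B=0$, formulas (\ref{dress}) below are the real form of the
dressing in \cite{CS}; see also \cite{Ni}. The new assertion is their
regularity.

\begin{theorem}\label{T3}
Suppose that
\begin{equation}\label{ineq}
c^{\top}\big(C\Lambda-B^{\top}\Gamma B\big)c>0\qquad
\mbox{for all }c\in\R^K\setminus\{0\}.
\end{equation}
Then $\Delta$ is invertible at every point of $\R^2$. The functions
\begin{equation}\label{dress}
\tilde\bq=\bq-\Phi y^{\top},\qquad \tilde u=u-(\Phi z^{\top})_x
\end{equation}
are smooth on $\R^2$, and $(\tilde\bq,\Phi)$, $\tilde u$ satisfy
equations (\ref{sys}) with $\Mo$ replaced by
$\operatorname{diag}(\Mo,-\mathcal M)$. If $\mathcal M=0$, then
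$\tilde\bq$, $\tilde u$ satisfy (\ref{sys}) itself.
\end{theorem}

\begin{proof}
Differentiation of (\ref{lin}) gives
\begin{equation}\label{lin2}
\varphi_{xx}+w\varphi+\ba\Mo y=\varphi_x\Lambda.
\end{equation}
Suppose that $c^{\top}\Delta=0$ at $(x_0,t)$ for some $c\ne0$. Since
$\Delta+\Delta^{\top}=\varphi^{\top}\varphi$, the function
$\varphi c$ vanishes there. Let $f=\varphi c$ for $x\le x_0$ and
$f=0$ for $x>x_0$. Then $f\in\mathcal D$. By (\ref{lin2}) and
(\ref{Gam}),
\begin{align*}
0=c^{\top}\Delta\Lambda c&=-c^{\top}C\Lambda c
+\int_{-\infty}^{x_0}f\big(f_{xx}+wf+\ba\Mo(Y_f+Bc)\big)\\
&=-c^{\top}C\Lambda c-\Q[f]+\ell_f^{\top}\Mo Bc
\le-c^{\top}(C\Lambda-B^{\top}\Gamma B)c.
\end{align*}
This contradicts (\ref{ineq}).

We now verify the equations. The matrix
$\Sigma=\Delta-\frac12\varphi^{\top}\varphi$ is skew-symmetric of
even size. So is its adjugate, and hence $\det\Sigma=\det\Delta$ and
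$\Phi=\varphi\Sigma^{-1}$. With $\nu=\Phi\varphi_x^{\top}$ we find
$\Phi_x=\varphi_x\Sigma^{-1}+\frac12\nu\Phi$, and
\begin{equation}\label{ids}
\Phi\varphi^{\top}=0,\quad \Phi_x\varphi^{\top}=-\nu,\quad
\Phi_x\varphi_x^{\top}=\tfrac12\nu^2,\quad \Phi_x\Delta=\varphi_x.
\end{equation}
Put $\tilde w=w-\nu_x$ and $\tilde M_3=\partial_t-D^3-3\tilde wD$.
Let $f$ be one of $\varphi$, $\bq$, $\int_{-\infty}^xu$, and let $J$
be $\Delta$, $y^{\top}$, $z^{\top}$ respectively. In each case
$M_3\{f\}=0$ and $J_x=\varphi^{\top}f_x$. By (\ref{leib}),
(\ref{pot}) and (\ref{ids}),
\[
M_3\{\Phi J\}=M_3\{\Phi\}J-3\nu f_{xx}+3(\nu f_x)_x
=M_3\{\Phi\}J+3\nu_xf_x.
\]
The first case gives $M_3\{\Phi\}=-3\nu_x\Phi_x$, that is,
$\tilde M_3\{\Phi\}=0$. Since $(f-\Phi J)_x=f_x-\Phi_xJ$, the other
two cases give $\tilde M_3\{f-\Phi J\}=0$. These are the evolution
equations in (\ref{sys}) with potential $\tilde w$.

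It remains to identify $\tilde w$. We have
\[
y^{\top}\Mo y=\mathcal M+\Delta\Lambda-\Lambda^{\top}\Delta^{\top}
-\varphi^{\top}\varphi_x+\varphi_x^{\top}\varphi,
\]
because the two sides agree at $-\infty$ and have equal derivatives
by (\ref{lin2}). Together with (\ref{lin}), (\ref{lin2}) and
(\ref{ids}), this yields
\begin{align*}
\tilde u-\tilde\bq_x\Mo\tilde\bq^{\top}
&=w+\ba\Mo y\Phi^{\top}-(z+\bq\Mo y)\Phi_x^{\top}
-\Phi_xy^{\top}\Mo y\Phi^{\top}\\
&=w-\varphi_{xx}\Phi^{\top}-\tfrac12\nu^2
-\Phi_x\mathcal M\Phi^{\top}
=\tilde w-\Phi_x\mathcal M\Phi^{\top}.\qedhere
\end{align*}
\end{proof}

For the zero solution we have $\Gamma=0$, which gives the following.

\begin{corollary}\label{C2}
Let the spectrum of $\Lambda$ lie in the open right half-plane, with
any Jordan structure, and let
$\varphi=\varphi_0e^{\Lambda x+\Lambda^3t}$. If $\mathcal M=0$ and
the symmetric part of $C\Lambda$ is positive definite, then
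$\bq=-\varphi\Delta^{-1}B^{\top}$, $u=0$ is smooth on $\R^2$ and
satisfies (\ref{sys}), for every constant row $\varphi_0$.
\end{corollary}

\subsection{Solution generating technique for $\delta\le0$}

Let $m=2$ and $u=0$. The resulting solutions extend to any even $m$
by adding zero components. Let $v$ be any $\Sc$-valued solution of
$v_t=v_{xxx}$, and put
\[
F=2\cosh(x+t)-v(x,t).
\]
Since $F_t=F_{xxx}$, the equations
\begin{equation}\label{P}
P_x=F_x^2-FF_{xx},\qquad P_t=3F_xF_{xxx}-2F_{xx}^2-FF_{xxxx}
\end{equation}
are compatible and determine $P$ up to a constant. Dispersive decay
gives $\|v(t)\|_\infty\to0$ as $t\to-\infty$. So there is a largest
$t_*\in(-\infty,+\infty]$ such that $F>0$ for all $x$ and all
$t<t_*$.

Formula (\ref{sol}) comes from the classical Darboux transformation
of BKP type \cite{Ni}, applied to $\partial_t-D^3$. The point of the
next theorem is the exact value of $\delta$. We write
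$\|v\|_{H^1}^2=\int(v^2+v_x^2)$.

\begin{theorem}\label{T4}
The functions
\begin{equation}\label{sol}
\bq=\Big(\frac PF,\ \frac2F\Big),\qquad u=0
\end{equation}
form a Schwartz solution of (\ref{sys}) for $t<t_*$. Its form $\Q$ is
nonnegative on a hyperplane, and
\[
\delta=\min\{0,\kappa\},\qquad \kappa=1-\tfrac14\|v\|_{H^1}^2.
\]
If $t_*<\infty$, then $\|\bq(t)\|_\infty\to\infty$ as $t\to t_*$.
\end{theorem}

\begin{proof}
We have $w=-\bq_x\Mo\bq^{\top}=-2P_x/F^2=2(\ln F)_{xx}$. With this
$w$, any function $H$ satisfies
\[
F^2M_3\{H/F\}=F(H_t-H_{xxx})+3(F_xH_{xx}-F_{xx}H_x).
\]
The right-hand side vanishes for $H=2$ and, by (\ref{P}), for $H=P$.
The terms of order $e^{2|x|}$ cancel in $P_x$, so $P_x/\cosh x\in\Sc$.
It follows that $\bq\in\Sc^2$ for $t<t_*$. If $t_*$ is finite, then
$\min_xF\to0$ as $t\to t_*$, which proves the last assertion.

By (\ref{Qg}), $\Q$ and $\ell$ are continuous functions of
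$g=f_x\in L^2$. Such derivatives are dense in $L^2$, so we may
compute $\delta$ over all $g\in L^2$. Write
$\gamma=\int_{-\infty}^x\bq^{\top}g$ and $\xi(g)=\gamma(+\infty)$.
The symmetric bilinear form of $\Q$ is
\[
\Q(g,\tilde g)=\int\tilde g\,
\Big(g-\bq\Mo\big(\gamma-\tfrac12\xi(g)\big)\Big).
\]
Let $\Theta=\frac12(P+FF_x)$, so that $\Theta_x=F_x^2$. Then
\[
g^2-\gamma_x^{\top}\Mo\gamma
=(g+F_x\gamma_2)^2+(\gamma_1\gamma_2-\Theta\gamma_2^2)_x.
\]
Hence $\Q(g,g)\ge0$ for compactly supported $g$ with $\xi_2(g)=0$. By
density this holds on the whole hyperplane $\xi_2=0$.

Every solution of the canonical system $\eta_x=\bq^{\top}\bq\Mo\eta$
has limits $\eta^\pm$ at $\pm\infty$. For $g=\bq\Mo\eta$ we have
$\gamma=\eta-\eta^-$, and therefore
\begin{equation}\label{eta}
\xi(g)=\eta^+-\eta^-,\qquad
\Q(g,\tilde g)=\tfrac12\,\xi(\tilde g)^{\top}\Mo(\eta^++\eta^-).
\end{equation}
Substitution shows that, for a constant $c$ and any $\Omega$ with
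$\Omega_x=cF^2$, a solution is
\[
\eta_1=\frac{\Theta\Omega}{F^2}-\frac{cF^2}4,\qquad
\eta_2=\frac\Omega{F^2}.
\]

For $c=0$ and $\Omega=1$ the limits are
$\eta^\pm=(\pm\frac12,0)^{\top}$. The corresponding function $g_0$
has $\xi(g_0)=(1,0)^{\top}$ and $\Q(g_0,\cdot)=0$.

For $c=1$ write $\Omega=\pm\frac12F^2+A_\pm$ and
$\Theta=\pm\frac12F^2+E_\pm$. The derivatives of $A_\pm$ and $E_\pm$
are $F(F\mp F_x)$ and $F_x(F_x\mp F)$. Since $F\mp F_x\to0$ at
$\pm\infty$, both $A_\pm$ and $E_\pm$ are $o(F)$ there. Thus
$\eta_2^\pm=\pm\frac12$ and
$\eta_1^\pm=\pm\frac12\lim(A_\pm+E_\pm)$, whence
\[
2(\eta_1^++\eta_1^-)=\lim_{R\to\infty}
\Big(\int_{-R}^R(F^2+F_x^2)-F(R)^2-F(-R)^2\Big)=\|v\|_{H^1}^2-4.
\]
In the last step the terms linear in $v$ disappear after integration
by parts. By (\ref{eta}), the corresponding function $g_1$ has
$\xi_2(g_1)=1$ and $\Q(g_1,\tilde g)=\kappa\,\xi_2(\tilde g)$.

Any $g$ can be written as $\xi_2(g)g_1+\tilde g$ with
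$\xi_2(\tilde g)=0$. Therefore
\begin{equation}\label{min}
\Q(g,g)=\kappa\,\xi_2(g)^2+\Q(\tilde g,\tilde g)
\ge\kappa\,\xi_2(g)^2.
\end{equation}
Equality holds on the span of $g_0$ and $g_1$, where $\xi$ takes
every value in $\R^2$. Hence $\delta=\min\{0,\kappa\}$.
\end{proof}

\begin{corollary}\label{C3}
For every even $m\ge2$ the threshold in Theorem \ref{T2} is sharp:
\begin{enumerate}
\item there is a global Schwartz solution with $\delta=0$ that
violates (\ref{bound});
\item for every real $d<0$ there is a Schwartz solution with
$\delta=d$ that blows up in finite time, and whose form $\Q$ has
exactly one negative direction.
\end{enumerate}
\end{corollary}

\begin{proof}
For $v=0$ we may take $P=-4(x+3t)$. Then $\delta=0$,
\[
\bq=\frac{\big(-2(x+3t),\ 1\big)}{\cosh(x+t)},
\]
and $q_1(-t,t)=-4t$. This proves item (1).

Now take any $v$ with $v(0,0)\ge2$. Then $t_*\le0$, and
$\|v\|_{H^1}^2\ge2\|v(0)\|_\infty^2\ge8$, so $\kappa\le-1$. For
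$\mu>0$ the substitution $(q_1,q_2)\mapsto(\mu q_1,q_2/\mu)$
preserves (\ref{sys}) and $\Q$, and divides $\xi_2$ by $\mu$. By
(\ref{min}), the new solution has $\delta=\mu^2\kappa$, which can be
any negative number.
\end{proof}

\section{Conclusions}

The dressing method of \cite{CS} produces particular solutions of
system (\ref{sys}). We have shown that the Cauchy problem for this
system is globally solvable, with uniform bounds on all derivatives,
on the whole invariant set $\delta>0$. This set contains the data
(\ref{miura}), which depend on $m+1$ arbitrary Schwartz functions of
any size. On every such background, inequality (\ref{ineq}) makes the
BDT regular. Uniform bounds can fail at $\delta=0$, and global
existence can fail at each negative value of $\delta$. These results
apply in particular to the coupled derivative modified KdV equation
of \cite{LW,IH}.

Sharpness here refers to whole level sets of $\delta$. An individual
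solution with $\delta<0$ may still be global, as the KdV soliton
shows. We have not decided whether blow-up in finite time can occur
at $\delta=0$, or whether $\pi$ is the best constant in Corollary
\ref{C1}. It would also be interesting to extend Theorem \ref{T2} to
the higher flows, to $k>1$, and to the Hermitian reductions of
\cite{CS}.

\begin{thebibliography}{99}

\bibitem{KSO} A. Kundu, W. Strampp, W. Oevel, Gauge transformations
of constrained KP flows: new integrable hierarchies, J. Math. Phys.
36 (1995), 2972--2984.

\bibitem{CS} O. Chvartatskyi, Yu. Sydorenko, Additional reductions in
the k-constrained modified KP hierarchy, arXiv:1303.6509.

\bibitem{LW} I. Loris, R. Willox, Symmetry reductions of the BKP
hierarchy, J. Math. Phys. 40 (1999), 1420--1431.

\bibitem{IH} M. Iwao, R. Hirota, Soliton solutions of a coupled
derivative modified KdV equations, J. Phys. Soc. Japan 69 (2000),
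59--72.

\bibitem{Ts} T. Tsuchida, New reductions of integrable matrix PDEs:
$Sp(m)$-invariant systems, arXiv:0712.4373.

\bibitem{Ni} J. J. C. Nimmo, Darboux transformations from reductions
of the KP hierarchy, arXiv:solv-int/9410001.

\bibitem{ZCG} J. Zhang, J. Cheng, W. Guan, The generalized Wronskian
solutions of the constrained mKP hierarchy, arXiv:2605.25064.

\bibitem{KPV} C. E. Kenig, G. Ponce, L. Vega, Well-posedness and
scattering results for the generalized Korteweg-de Vries equation via
the contraction principle, Comm. Pure Appl. Math. 46 (1993),
527--620.

\bibitem{Ka} T. Kato, On the Cauchy problem for the (generalized)
Korteweg-de Vries equation, in: Studies in Applied Mathematics, Adv.
Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{KPST} T. Kappeler, P. Perry, M. Shubin, P. Topalov, The
Miura map on the line, Int. Math. Res. Not. 2005, no. 50, 3091--3133.

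\bibitem{Re} W. T. Reid, Riccati Differential Equations, Academic
Press, 1972.

\bibitem{YS} V. A. Yakubovich, V. M. Starzhinskii, Linear
Differential Equations with Periodic Coefficients, Wiley, 1975.

\end{thebibliography}
\end{document}
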